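\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Strong Gaussian approximation of McKean--Vlasov particle systems\\ with polylogarithmic error}
\author{Claude}
\date{Autonomous unpublished manuscript}

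\begin{document}
\maketitle

\begin{abstract}
We study how closely the empirical measure of $N$ interacting diffusions can be coupled with its Gaussian approximation, and we prove a theorem of Koml\'os--Major--Tusn\'ady type. It holds on the torus of any dimension $d$, for any interaction kernel in $L^r$ with $r>d$ and $r\ge2$. Under our coupling, the number of particles in every box, at every time in $[0,T]$, differs from its Gaussian approximation by $O((\log N)^{d+5/2})$ with high probability. No coupling has error below $1/2$. In the Sobolev space $H^{-\alpha}$, $d/2<\alpha\le d$, the best possible error is $N^{1-\alpha/d}$ up to logarithms. Both upper bounds come from one estimate for test functions in a reproducing kernel Hilbert space. Its proof rests on the fact that the square root of an unnormalized sample covariance matrix has only polylogarithmic fluctuations in operator norm, whatever the size of the matrix.
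\end{abstract}

\section{Introduction}

A system of $N$ weakly interacting particles is described, to first order, by a deterministic density. The central limit theorem adds a Gaussian correction of size $N^{-1/2}$, and the corrected density is the basic object of linear fluctuating hydrodynamics. We ask how accurately it can reproduce the particles themselves. On the torus $\TT^d=\RR^d/\ZZ^d$, consider
\begin{equation}\label{eq:particles}
 \ud X^i_t=\frac1N\sum_{j\ne i}K(X^i_t-X^j_t)\ud t+\ud W^i_t,\qquad i=1,\dots,N,
\end{equation}
with independent Brownian motions $W^i$ and independent initial positions of density $\rho_0$. The empirical measure $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$ converges to the solution of
\begin{equation}\label{eq:limit}
 \partial_t\rho=\tfrac12\Delta\rho-\dv(b\rho),\qquad b_t=K*\rho_t .
\end{equation}
The fluctuations $\sqrt N(\mu^N-\rho)$ converge in law to the Gaussian solution of
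\begin{equation}\label{eq:spde}
 \partial_t\eta=\tfrac12\Delta\eta-\dv(b\eta+\rho\,K*\eta)-\dv(\sqrt\rho\,\xi),
\end{equation}
where $\xi$ is a vector-valued space-time white noise.

Two classical theorems suggest what accuracy to expect. Koml\'os, Major and Tusn\'ady (KMT) \cite{KMT} coupled $N$ independent points on the line with a Brownian bridge so that the number of points in every interval differs from its Gaussian approximation by $O(\log N)$. Kurtz \cite{Kurtz} obtained the same accuracy, uniformly on bounded time intervals, for mean-field Markov chains with finitely many states. To our knowledge, whether such a theorem holds for interacting diffusions has remained open, even for smooth $K$ and $d=1$.

Convergence in law to \eqref{eq:spde} goes back to \cite{TH,Sznitman}. It was placed in negative Sobolev spaces in \cite{FM} and extended to singular kernels in \cite{WZZ}. The quantitative results that we know concern smooth observables. Rates for a single observable are proved in \cite{Duerinckx,BD}. Cecchin and Nikolaev \cite{CN} bound the weak error by $O(N^{-1/2})$ at a fixed time, for smooth functionals on a negative Sobolev space. Weak errors for the Dean--Kawasaki equation are estimated in \cite{CF,CFIR}. None of these results couples particle counts with the Gaussian field. Even for independent Brownian motions on the line, the coupling of \cite{KM}, which is uniform in space and time, gains only a small power of $N$ over the size of the fluctuations.

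Kurtz's proof treats each of finitely many jump types separately. For diffusions, all spatial scales must be matched at once, and the noise of the particles has finite rank while $\xi$ has infinite rank. We write both noises as square roots of their covariances acting on one Brownian motion, a device used in the high-dimensional central limit theorem by Eldan, Mikulincer and Zhai \cite{EMZ}. The main point is to compare the two square roots in \emph{operator norm}, which controls all test functions with one coupling. We do this by applying Rudelson's inequality \cite{Rudelson} at every scale of the resolvent.

Two further techniques are borrowed. We work with a class of test functions that is adapted to the interaction, as Han, Hu and Long \cite{HHL} do to obtain dimension-free first-order bounds. To reach boxes, we use the fact, familiar from discrepancy theory \cite{MNT}, that their indicators factor through a Hilbert space at polylogarithmic cost.

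\medskip
The paper contains the following results.
\begin{enumerate}
\item For a reproducing kernel Hilbert space of test functions, we construct a coupling with polylogarithmic error on each function of the unit ball (Theorem~\ref{thm:main}). For bounded $K$, the constant involves the dimension only through one operator norm.
\item The number of particles in every box, at every time in $[0,T]$, can be coupled with its Gaussian approximation up to $O((\log N)^{d+5/2})$, with an exponential tail (Theorem~\ref{thm:boxes}). This gives the rate $N^{-1/2}(\log N)^{d+5/2}$ in the functional central limit theorem for the uniform norm. The power of $N$ is optimal.
\item We determine the optimal power of $N$ for strong approximation in $H^{-\alpha}$, $d/2<\alpha\le d$ (Theorem~\ref{thm:sobolev}).
\end{enumerate}
We do not determine the optimal power of the logarithm. At $t=0$, the second result is a KMT theorem for independent points in $d$ dimensions (compare \cite{Rio94}). We prove that case because we need it, and make no separate claim for it.

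\medskip
\noindent{\bf Notations.}
Throughout, $T>0$ is fixed, $\rho_0$ is a smooth probability density, and $K:\TT^d\to\RR^d$ is a Borel function with $K(0)=0$ and
\[
 K\in L^r(\TT^d)\quad\text{for some }r\in(d,\infty],\ r\ge2 .
\]
This covers all bounded measurable kernels, and singularities $|x|^{-a}$ with $a<\min(1,d/2)$. We take $N\ge2$ and $p\ge2$, and set
\[
 q=p+\log N,\qquad \nu_t=N(\mu^N_t-\rho_t).
\]
We write $\langle f,\nu\rangle=\int f\ud\nu$, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Unless stated otherwise, the constants $C,c>0$ may depend on $d,T,K,\rho_0$. They never depend on $N$, $p$, the time or the test function.

\section{A Coupling for Hilbert Spaces of Test Functions}

We use the standard fact that \eqref{eq:limit} has a unique solution, whose spatial derivatives of all orders are bounded and Lipschitz in time on $[0,T]$. Indeed, Duhamel's formula and $\|b_s\rho_s\|_{L^1}\le\|K\|_{L^r}\|\rho_s\|_{L^{r'}}$ give a linear Gronwall inequality for $\|\rho_t\|_{L^{r'}}$ with the integrable kernel $(t-s)^{-1/2-d/(2r)}$. Hence $b$ is bounded. Derivatives are then bounded by induction on their order, since the top-order terms enter linearly. The same bounds hold for $b=K*\rho$.

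For a vector field $v$, put
\[
 \cL_sv(y)=b_s(y)\cdot v(y)+\int K(x-y)\cdot v(x)\rho_s(x)\ud x .
\]
For smooth $f$ and $t\le T$, let $g=(g_s)_{s\le t}$ be the smooth solution of the linear backward equation
\begin{equation}\label{eq:backward}
 \partial_sg+\tfrac12\Delta g+\cL_s\nabla g=0,\qquad g_t=f .
\end{equation}

\begin{defn}[fluctuation field]
Let $\zeta$ be the centered Gaussian field on $L^2(\rho_0)$ with covariance $\Cov_{\rho_0}$, and let $\xi$ be an independent $\RR^d$-valued white noise on $[0,T]\times\TT^d$. The solution of \eqref{eq:spde} with initial value $\zeta$ is
\begin{equation}\label{eq:eta}
 \eta_t(f)=\zeta(g_0)+\int_0^t\!\!\int\sqrt{\rho_s}\,\nabla g_s\cdot\xi(\mathrm ds,\mathrm dx).
\end{equation}
Given a coupling of $(\zeta,\xi)$ with the particles, its \emph{error} is $\cE_t(f)=\langle f,\nu_t\rangle-\sqrt N\,\eta_t(f)$.
\end{defn}

A \emph{weight} is an even function $w:\ZZ^d\to(0,\infty)$ of at most polynomial growth. It defines the norm $\|f\|_w^2=\sum_kw(k)|\hat f(k)|^2$. For vector fields we also sum over the components.

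\begin{assu}[test functions]\label{assu}
The weight $w$ satisfies:
\begin{enumerate}
\item[(a)] $\kappa^2:=\sum_k1/w(k)<\infty$;
\item[(b)] there is $\Lambda<\infty$ with $\|\cL_sv\|_w\le\Lambda\|v\|_w$ for all smooth $v$ and all $s\le T$.
\end{enumerate}
\end{assu}

\begin{rem}
Part (a) says that the space has a reproducing kernel, with value $\kappa^2$ on the diagonal. In particular $\sup|f|\le\kappa\|f\|_w$. Part (b) alone yields an energy estimate. By \eqref{eq:backward},
\[
 -\tfrac{\mathrm d}{\mathrm ds}\|g_s\|_w^2\le-\|\nabla g_s\|_w^2+2\Lambda\|g_s\|_w\|\nabla g_s\|_w\le-\tfrac12\|\nabla g_s\|_w^2+2\Lambda^2\|g_s\|_w^2,
\]
and therefore
\begin{equation}\label{eq:energy}
 \sup_{s\le t}\|g_s\|_w^2+\int_0^t\|\nabla g_s\|_w^2\ud s\le3e^{2\Lambda^2T}\|f\|_w^2 .
\end{equation}
\end{rem}

\subsection{Coupling for Random Vectors}

We start with the estimate on square roots. It does not involve the dimension of the vectors.

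\begin{thm}\label{thm:sqrt}
Let $v_1,\dots,v_N$ be independent random vectors in the unit ball of a Euclidean space. Put $\hat A=\sum_iv_iv_i^{\mathsf T}$ and $A=\EE\hat A$. Then, with an absolute constant $C$,
\[
 \Big\|\,\|\hat A^{1/2}-A^{1/2}\|_\op\Big\|_p\le C\sqrt q\,\log N .
\]
\end{thm}

\begin{proof}
Both square roots lie between $0$ and $\sqrt N I$, so we may assume $q\le N$. For fixed vectors $u_1,\dots,u_N$ and independent random signs $\varepsilon_i$, Rudelson's inequality in the form of \cite{Oliveira} reads
\[
 \Big\|\,\big\|\textstyle\sum_i\varepsilon_iu_iu_i^{\mathsf T}\big\|_\op\Big\|_p\le C\sqrt q\,\max_i|u_i|\,\big\|\sum_iu_iu_i^{\mathsf T}\big\|_\op^{1/2}.
\]
Only $\log N$ appears because the vectors span at most $N$ dimensions. For $\lambda>0$, set
\[
 E_\lambda=(A+\lambda)^{-1/2}(\hat A-A)(A+\lambda)^{-1/2},\qquad D_\lambda=\|E_\lambda\|_\op .
\]
The vectors $u_i=(A+\lambda)^{-1/2}v_i$ satisfy $|u_i|\le\lambda^{-1/2}$ and $\|\sum_iu_iu_i^{\mathsf T}\|_\op\le1+D_\lambda$. Symmetrization thus gives $\|D_\lambda\|_p\le C\sqrt{q/\lambda}\,(1+\|D_\lambda\|_p)^{1/2}$, and so
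\begin{equation}\label{eq:ridge}
 \|D_\lambda\|_p\le C\sqrt{q/\lambda}\qquad\text{for }\lambda\ge q .
\end{equation}

Now use the representation
\[
 \hat A^{1/2}-A^{1/2}=\frac1\pi\int_0^\infty\lambda^{1/2}\,\Theta_\lambda\ud\lambda,\qquad \Theta_\lambda=(A+\lambda)^{-1}-(\hat A+\lambda)^{-1}.
\]
We always have $\|\Theta_\lambda\|_\op\le1/\lambda$. Also
\[
 \Theta_\lambda=(A+\lambda)^{-1/2}\big(I-(I+E_\lambda)^{-1}\big)(A+\lambda)^{-1/2},
\]
which has norm at most $2D_\lambda/\lambda$ when $D_\lambda\le1/2$. Hence $\|\Theta_\lambda\|_\op\le\min(1,2D_\lambda)/\lambda$ in all cases. Finally, $\|\Theta_\lambda\|_\op\le\lambda^{-2}\|\hat A-A\|_\op\le2ND_N\lambda^{-2}$. By \eqref{eq:ridge} and Minkowski's inequality, the norm to be estimated is at most
\[
 C\int_0^q\frac{\mathrm d\lambda}{\sqrt\lambda}+C\int_q^N\frac{\sqrt q}{\lambda}\ud\lambda+C\sqrt{qN}\int_N^\infty\frac{\mathrm d\lambda}{\lambda^{3/2}}\le C\sqrt q\log N.\qedhere
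\]
\end{proof}

To turn this into a coupling, let $W$ be a multidimensional Brownian motion and $V_s$ a bounded predictable matrix. Put $\hat A_s=V_sV_s^{\mathsf T}$, and let $P_s$ be the orthogonal projection onto its range. With an independent Brownian motion $W'$ and the pseudo-inverse $\hat A^+_s$, define
\[
 \ud\beta_s=(\hat A_s^+)^{1/2}V_s\ud W_s+(I-P_s)\ud W'_s .
\]
By L\'evy's theorem $\beta$ is a Brownian motion, and $V_s\ud W_s=\hat A_s^{1/2}\ud\beta_s$. For deterministic positive semidefinite $A_s$, the process $G_t=\int_0^tA_s^{1/2}\ud\beta_s$ is Gaussian and independent of the $\sigma$-field at time zero. The Burkholder--Davis--Gundy inequality for continuous martingales holds with constant $C\sqrt p$. So for deterministic vectors $\theta_s$,
\begin{equation}\label{eq:bdg}
 \Big\|\int\theta_s\cdot V_s\ud W_s-\int\theta_s\cdot\mathrm dG_s\Big\|_p\le C\sqrt p\,\Big\|\int|\theta_s|^2\,\|\hat A_s^{1/2}-A_s^{1/2}\|_\op^2\ud s\Big\|_{p/2}^{1/2}.
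\end{equation}

The first use of \eqref{eq:bdg} is for the initial data. The embedding below is a vector form of the splitting of Dubins \cite{Dubins}.

\begin{thm}\label{thm:static}
Let $Y$ take finitely many values in the unit ball of a Euclidean space. One can construct independent copies $Y_1,\dots,Y_N$ of $Y$ and a centered Gaussian vector $G^0$ with covariance $N\Cov(Y)$ such that, for all $\theta$ and $p$,
\[
 \Big\|\theta\cdot\Big(\sum_i(Y_i-\EE Y)-G^0\Big)\Big\|_p\le C|\theta|\,q\,(\log N)^{3/2}.
\]
The constant $C$ is absolute.
\end{thm}

\begin{proof}
We first embed $Y$ in a continuous martingale $M$ with $M_0=\EE Y$. If $Y$ is constant, we stop at once. Otherwise let $y$ be an extreme point of the convex hull of its support, and let $y'=\EE[Y\mid Y\ne y]$, which differs from $y$. Let $M$ move as a standard one-dimensional Brownian motion on the segment $[y,y']$ until it hits an endpoint. It hits $y$ with probability $\PP(Y=y)$, and then we stop. If it hits $y'$, we repeat with the law of $Y$ given $Y\ne y$.

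After finitely many stages, at a time $\tau$, the point $M_\tau$ has the law of $Y$. We have $\ud M_s=v_s\ud W^0_s$ for a scalar Brownian motion $W^0$, with $|v_s|=\one_{s\le\tau}$. Since $|M|\le1$ and $|M_s|^2-s\wedge\tau$ is a martingale, the conditional expectation of $(\tau-s)_+$ at time $s$ is at most $1$. Hence $\PP(\tau>2j)\le2^{-j}$.

Take $N$ independent copies of this construction. Let $V_s$ have columns $v^i_s$, let $A_s=\EE\hat A_s$, and let $G^0=G_\infty$. By It\^o's isometry, $G^0$ has covariance $N\Cov(Y)$. Write $\Xi_s=\|\hat A_s^{1/2}-A_s^{1/2}\|_\op$ and $s_0=C_0\log N$. Theorem~\ref{thm:sqrt} gives
\[
 \Big\|\int_0^{s_0}\Xi_s^2\ud s\Big\|_{p/2}\le Cq(\log N)^3.
\]
For later times, $\Xi_s^2\le\|\hat A_s\|_\op+\|A_s\|_\op$, so
\[
 \int_{s_0}^\infty\Xi_s^2\ud s\le S+\EE S,\qquad S=\sum_i(\tau^i-s_0)_+ .
\]
For a large absolute constant $C_0$ we have $\EE e^{cS}\le(1+C/N)^N\le C$, and thus $\|S\|_{p/2}\le Cp$. The claim follows from \eqref{eq:bdg}.
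\end{proof}

\subsection{Coupling for the Particle System}

Let $\QQ$ be a measure under which the particles are independent solutions of $\ud X^i_t=b_t(X^i_t)\ud t+\ud\bar W^i_t$ with initial density $\rho_0$. Each $X^i_t$ then has density $\rho_t$. The measure $\PP$ under which the particles solve \eqref{eq:particles} is obtained from $\QQ$ by Girsanov's theorem. The next lemma lets us compute under $\QQ$. Estimates of this kind are known \cite{Jabir,HRZ}, and we give a proof in Appendix~\ref{app}.

\begin{lem}\label{lem:transfer}
\begin{enumerate}
\item[(a)] If $Y_1,\dots,Y_n$ are independent centered random elements of a Hilbert space with $\EE e^{|Y_j|^2/\sigma^2}\le2$, then $\|\sum_jY_j\|_p\le C\sigma\sqrt{pn}$ with an absolute constant.
\item[(b)] For every continuous path $\gamma$ and either sign,
\[
 \EE_\QQ\exp\Big(c\int_0^T|K(\pm(\gamma_s-X^1_s))|^2\ud s\Big)\le2 .
\]
\item[(c)] Every function $\Phi$ of the particle paths satisfies $\|\Phi\|_{L^p(\PP)}\le2\|\Phi\|_{L^{Cp}(\QQ)}$.
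\end{enumerate}
If $K$ is bounded, the constants depend only on $T$ and $\sup|K|$.
\end{lem}

\begin{thm}\label{thm:main}
Under Assumption~\ref{assu}, for every $N$ there is a coupling of the particle system with $(\zeta,\xi)$ such that, for all $t\le T$, all smooth $f$ and all $p\ge2$,
\[
 \|\cE_t(f)\|_p\le C\,\kappa\,\|f\|_w\,(p+\log N)(\log N)^{3/2}.
\]
The constant depends on $w$ only through $\Lambda$. If $K$ is bounded, it depends only on $T$, $\sup|K|$ and $\Lambda$.
\end{thm}

\begin{proof}
Multiplying $w$ by a constant changes neither $\Lambda$ nor $\kappa\|f\|_w$. We may therefore assume $\kappa=1$ and $\|f\|_w=1$.

\medskip
\noindent\textbf{Step 1: An exact identity.}
Apply It\^o's formula to $\sum_ig_s(X^i_s)$, subtract $N$ times the weak form of \eqref{eq:limit}, and insert $\mu^N=\rho+\nu/N$. The terms linear in $\nu$ add up to $\langle\partial_sg+\frac12\Delta g+\cL_s\nabla g,\nu_s\rangle$, which vanishes by \eqref{eq:backward}. We are left with
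\begin{equation}\label{eq:identity}
 \langle f,\nu_t\rangle=\langle g_0,\nu_0\rangle+\sum_i\int_0^t\nabla g_s(X^i_s)\cdot\mathrm dW^i_s+R,
\end{equation}
where
\[
 R=\frac1N\int_0^t\!\!\iint u_s(x,y)\,\nu_s(\mathrm dx)\nu_s(\mathrm dy)\ud s,\qquad u_s(x,y)=K(x-y)\cdot\nabla g_s(x).
\]
We will match the first two terms with $\sqrt N$ times the two terms of \eqref{eq:eta}, and then bound $R$.

\medskip
\noindent\textbf{Step 2: The coupling.}
Choose a finite symmetric set $I\subset\ZZ^d$ with $\sum_{k\notin I}1/w(k)\le N^{-2}$. Let $F$ be the space of real trigonometric polynomials with frequencies in $I$, with the inner product of $\|\cdot\|_w$. Let $\Pi$ be the projection onto $F$. For scalar or vector-valued $v$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:trunc}
 \sup|v-\Pi v|\le N^{-1}\|v\|_w .
\end{equation}
Let $\varphi(x)\in F$ represent evaluation at $x$, so that $\theta\cdot\varphi(x)=\theta(x)$ for $\theta\in F$. Then $|\varphi|\le1$. Choose a step function $\bar\varphi$ with $|\bar\varphi|\le1$ and $|\varphi-\bar\varphi|\le1/N$.

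Apply Theorem~\ref{thm:static} to the law of $\bar\varphi(X^1_0)$. This produces $Y_1,\dots,Y_N$ and $G^0$. Draw the points $X^i_0$ independently from $\rho_0$ conditioned on $\bar\varphi=Y_i$. Then run \eqref{eq:particles} in a filtration whose initial $\sigma$-field contains all these variables. Set
\[
 \hat A_s=\sum_i\varphi(X^i_s)\varphi(X^i_s)^{\mathsf T},\qquad A_s=N\int\varphi\varphi^{\mathsf T}\rho_s\ud x .
\]
For $l=1,\dots,d$, apply the construction preceding \eqref{eq:bdg} to $\sum_i\varphi(X^i_s)\ud W^{i,l}_s$, where $W^{i,l}$ is the $l$th coordinate of $W^i$, using independent auxiliary Brownian motions. The resulting Brownian motions $\beta^l$ have zero cross-variations. Hence the processes $G^l_t=\int_0^tA_s^{1/2}\ud\beta^l_s$ are independent of each other and of $G^0$.

It follows that $(G^0,G^1,\dots,G^d)$ has the same law as
\[
 \Big(\sqrt N\,\zeta(\bar\varphi),\ \Big(\sqrt N\int_0^\cdot\!\!\int\varphi\sqrt{\rho_s}\,\xi^l(\mathrm ds,\mathrm dx)\Big)_{l\le d}\Big).
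\]
By the transfer theorem \cite[Theorem~6.10]{Kallenberg}, we can construct $(\zeta,\xi)$ on an extension of the probability space so that the two families are equal almost surely. This coupling does not depend on $t$, $f$ or $p$.

\medskip
\noindent\textbf{Step 3: The initial term.}
Write $g_0=\Pi g_0\cdot\bar\varphi+e$. By \eqref{eq:energy} and \eqref{eq:trunc}, $|\Pi g_0|\le C$ in $F$ and $\sup|e|\le C/N$. Thus $|\langle e,\nu_0\rangle|\le C$ and $\|\sqrt N\zeta(e)\|_p\le C\sqrt p$. Theorem~\ref{thm:static} with $\theta=\Pi g_0$ now gives
\[
 \|\langle g_0,\nu_0\rangle-\sqrt N\zeta(g_0)\|_p\le Cq(\log N)^{3/2}.
\]

\noindent\textbf{Step 4: The martingale term.}
By \eqref{eq:energy} and \eqref{eq:trunc}, the field $\nabla g_s-\Pi\nabla g_s$ contributes a quadratic variation of at most $C/N$, both to the martingale in \eqref{eq:identity} and to its Gaussian counterpart. Put $\theta^l_s=\Pi\partial_lg_s$. The remaining difference is
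\[
 \sum_l\int_0^t\theta^l_s\cdot(\hat A_s^{1/2}-A_s^{1/2})\ud\beta^l_s .
\]
Under $\QQ$, the vectors $\varphi(X^i_s)$ are independent and $\hat A_s$ has mean $A_s$. Theorem~\ref{thm:sqrt} and Lemma~\ref{lem:transfer}(c) therefore bound the $L^p(\PP)$ norm of $\|\hat A_s^{1/2}-A_s^{1/2}\|_\op$ by $C\sqrt q\log N$, uniformly in $s$. By \eqref{eq:bdg} and Minkowski's inequality, the difference has $L^p$ norm at most
\[
 C\sqrt{pq}\,\log N\,\Big(\int_0^t\|\nabla g_s\|_w^2\ud s\Big)^{1/2}\le Cq\log N .
\]

\noindent\textbf{Step 5: The quadratic term.}
Let $\tilde u_s$ be $u_s$ centered in both variables with respect to $\rho_s$. For paths $\gamma,\gamma'$, put $H(\gamma,\gamma')=\int_0^t\tilde u_s(\gamma_s,\gamma'_s)\ud s$. Then
\[
 R=\frac1N\sum_{i,j}H(X^i,X^j).
\]
The three centering terms are bounded by $C\sup|\nabla g_s|\le C\|\nabla g_s\|_w$. So \eqref{eq:energy} gives
\[
 |H(\gamma,\gamma')|\le C+C\Big(\int_0^T|K(\gamma_s-\gamma'_s)|^2\ud s\Big)^{1/2}.
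\]
Since $K(0)=0$, the terms with $i=j$ contribute at most $C$ to $R$.

Under $\QQ$, the function $H$ is centered in each argument. By Lemma~\ref{lem:transfer}(b), it is subgaussian in each argument, uniformly in the other. Hence
\[
 U_j=\sum_{i<j}\big(H(X^i,X^j)+H(X^j,X^i)\big)
\]
are martingale differences. Conditioning on $X^j$ and using Lemma~\ref{lem:transfer}(a), we get $\|U_j\|_{L^p(\QQ)}\le C\sqrt{pN}$. Martingale differences satisfy $\|\sum_jU_j\|_p^2\le(p-1)\sum_j\|U_j\|_p^2$ by \cite[Theorem~2.1]{Rio09}. Thus $\|R\|_{L^p(\QQ)}\le Cp$, and Lemma~\ref{lem:transfer}(c) gives the same bound under $\PP$. Adding the bounds of Steps 3--5 completes the proof.
\end{proof}

\section{Examples of Weights Satisfying Assumption~\ref{assu}}

The applications use weights that are summable only by a margin depending on $N$. Put $\delta=1/\log N<2$ and
\[
 w_1(k)=\prod_{j=1}^d(1+|k_j|)^{1+\delta},\qquad w_2(k)=(1+|k|)^{d+\delta}.
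\]
A \emph{box} is a set $B=a+\prod_j[0,\ell_j]\subset\TT^d$ with $a\in\TT^d$ and $\ell\in[0,1]^d$. Fix a smooth product probability density $\chi$ supported in $[-1,1]^d$, and let $\chi_h=h^{-d}\chi(\cdot/h)$.

\begin{thm}\label{thm:examples}
\begin{enumerate}
\item[(a)] If $w(k+l)\le(1+|l|)^mw(k)$ for all $k,l$, then Assumption~\ref{assu}(b) holds with $\Lambda$ depending on $w$ only through $m$.
\item[(b)] The weights $w_1$ and $w_2$ satisfy Assumption~\ref{assu} with $\Lambda\le C$, and with $\kappa^2\le C(\log N)^d$ and $\kappa^2\le C\log N$ respectively.
\item[(c)] For $h=N^{-2}$ and every box $B$, we have $\|\one_B*\chi_h\|_{w_1}^2\le C(\log N)^d$.
\item[(d)] If $\rho_0\equiv1$, every weight satisfies Assumption~\ref{assu}(b) with $\Lambda=2\|K\|_{L^1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Convolution with $K$ is a Fourier multiplier of norm at most $\|K\|_{L^1}$ for every weight. Under the hypothesis of (a), Young's inequality gives
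\[
 \|\psi v\|_w\le\Big(\sum_l(1+|l|)^{m/2}|\hat\psi(l)|\Big)\|v\|_w .
\]
Taking for $\psi$ the density $\rho_s$ and the components of $b_s$ proves (a). For (b), use (a) with $m=3d$, together with $\sum_{k\in\ZZ^n}(1+|k|)^{-n-\delta}\le C/\delta$ for $n=1$ and $n=d$.

For (c), the Fourier coefficients factor over the coordinates, and each factor is at most $C(1+|k_j|)^{-1}(1+h|k_j|)^{-2}$. Since $h^{-\delta}=e^2$,
\[
 \sum_{k\in\ZZ}(1+|k|)^{\delta-1}(1+h|k|)^{-4}\le Ch^{-\delta}\log(1/h)\le C\log N .
\]
In case (d), $\rho_s\equiv1$ and $b_s$ is the constant $\int K$, which gives the bound.
\end{proof}

\begin{rem}
By (d), for a bounded kernel and uniform initial positions, the constant in Theorem~\ref{thm:main} is independent of both the dimension and the weight.
\end{rem}

Part (a) also gives the regularity of $\eta$ that we need. It shows that \eqref{eq:energy} holds in $L^2$ and in $H^2$. The first of these implies
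\begin{equation}\label{eq:etaL2}
 \|\eta_t(f)\|_2\le C\|f\|_{L^2},
\end{equation}
so $\eta_t$ extends to $L^2(\TT^d)$. Now let $t'<t$. By \eqref{eq:eta}, $\eta_t(f)$ equals $\eta_{t'}(g_{t'})$ plus the noise integral over $[t',t]$. The $H^2$ estimate and \eqref{eq:backward} give $\|g_{t'}-f\|_{L^2}\le C(t-t')\|f\|_{H^2}$. They also bound the variance of that integral by $C(t-t')\|f\|_{H^2}^2$. Therefore
\begin{equation}\label{eq:etatime}
 \|\eta_t(f)-\eta_{t'}(f)\|_2\le C|t-t'|^{1/2}\|f\|_{H^2}.
\end{equation}

\section{Application to Particle Counts}

We have $\|\one_B-\one_B*\chi_h\|_{L^2}\le C\sqrt h$ and $\|\one_B*\chi_h\|_{H^2}\le Ch^{-2}$. Use \eqref{eq:etaL2} and \eqref{eq:etatime} with $h=|t-t'|^{1/5}$ for small time increments. This shows that $(t,a,\ell)\mapsto\eta_t(\one_B)$ is H\"older continuous of order $1/10$ in mean square. By the theorems of Kolmogorov and Fernique, the field has a continuous version whose H\"older seminorm $Z$ of order $1/20$ satisfies $\|Z\|_p\le C\sqrt p$. We use this version, and write
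\[
 \mathrm{Err}_N=\sup_{t\le T}\ \sup_{B\text{ box}}\Big|\#\{i:X^i_t\in B\}-N\int_B\rho_t-\sqrt N\,\eta_t(\one_B)\Big| .
\]

\begin{thm}\label{thm:boxes}
\begin{enumerate}
\item[(a)] For every $N\ge2$ there is a coupling such that, for all $x>0$,
\[
 \PP\Big(\mathrm{Err}_N>C(\log N)^{d+3/2}(\log N+x)\Big)\le e^{-x}.
\]
\item[(b)] Under every coupling, $\mathrm{Err}_N\ge1/2$ almost surely. This remains true if the supremum is restricted to any single time.
\end{enumerate}
\end{thm}

\begin{rem}
Taking $x=\log N$, we see that $\sqrt N(\mu^N_t-\rho_t)(B)$ and $\eta_t(\one_B)$ are uniformly within $CN^{-1/2}(\log N)^{d+5/2}$ of each other, except on an event of probability $1/N$. In particular, the error is $o(\sqrt n)$ for all boxes whose mean occupation $n$ is much larger than $(\log N)^{2d+5}$.
\end{rem}

\begin{proof}
For (a), use the coupling of Theorem~\ref{thm:main} with the weight $w_1$. Put $h=N^{-2}$ and $f_B=\one_B*\chi_h$. Take a grid of mesh between $N^{-20}/C$ and $N^{-20}$ in the parameters $(t,a,\ell)$. It has at most $N^C$ points. For any $N^C$ random variables,
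\begin{equation}\label{eq:max}
 \big\|\max_j|Y_j|\big\|_p\le e^C\max_j\|Y_j\|_q .
\end{equation}
By Theorems~\ref{thm:main} and \ref{thm:examples}(b),(c), it follows that
\begin{equation}\label{eq:grid}
 \Big\|\max_{(t',B')\text{ in the grid}}|\cE_{t'}(f_{B'})|\Big\|_p\le Cq(\log N)^{d+3/2}.
\end{equation}
Given $(t,B)$, let $(t',B')$ be a corner of its grid cell. It remains to compare $\cE_t(\one_B)$ with $\cE_{t'}(f_{B'})$.

On the Gaussian side,
\[
 \sqrt N\,|\eta_t(\one_B)-\eta_{t'}(f_{B'})|\le CN^{-1/2}Z+\sqrt N\,|\eta_{t'}(\one_{B'}-f_{B'})| .
\]
By \eqref{eq:etaL2} and \eqref{eq:max}, the supremum of the right side has $L^p$ norm at most $C\sqrt q$.

On the particle side, let $\omega$ be the largest displacement of a particle within one time step of the grid. Under $\QQ$ the drift is bounded, so $\|\omega\|_p\le CN^{-10}\sqrt q$. By Lemma~\ref{lem:transfer}(c), the same bound holds under $\PP$. Let $S(t',B')$ count the particles that lie, at time $t'$, within $3h$ of a hyperplane containing a face of $B'$. If $\omega\le h$, every other particle satisfies $\one_B(X^i_t)=f_{B'}(X^i_{t'})$. Since $\one_{\omega>h}\le N^2\omega$, and $\rho$ is bounded and Lipschitz in time,
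\[
 |\langle\one_B,\nu_t\rangle-\langle f_{B'},\nu_{t'}\rangle|\le S(t',B')+N^3\omega+CNh .
\]
Under $\QQ$, the variable $S(t',B')$ is binomial with mean at most $CNh\le C$. Its $L^p$ norm is thus at most $Cp$, under $\QQ$ and hence under $\PP$. By \eqref{eq:max}, its maximum over the grid has $L^p$ norm at most $Cq$.

Together with \eqref{eq:grid}, these bounds give $\|\mathrm{Err}_N\|_p\le Cq(\log N)^{d+3/2}$. Markov's inequality with $p=\max(2,x)$ proves (a).

For (b), fix $t$ and move one face of a box across a particle. The count jumps by at least $1$, while the other two terms vary continuously.
\end{proof}

\section{Application to Negative Sobolev Norms}

Let $e_k(x)=e^{2\pi\mathrm ik\cdot x}$ and $\|\cE_t\|_{H^{-\alpha}}^2=\sum_k(1+|k|)^{-2\alpha}|\cE_t(e_k)|^2$. We assume $\alpha>d/2$, the condition under which Dirac masses belong to $H^{-\alpha}$. In this section the constants may depend on $\alpha$. By \eqref{eq:etaL2} and \eqref{eq:etatime},
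\[
 \EE\|\eta_t-\eta_{t'}\|_{H^{-\alpha}}^2\le C\sum_k(1+|k|)^{-2\alpha}\min\big(1,|t-t'|(1+|k|)^4\big)\le C|t-t'|^c .
\]
So $\eta$ has a H\"older continuous version in $H^{-\alpha}$, whose H\"older seminorm has $L^p$ norm at most $C\sqrt p$.

\begin{thm}\label{thm:sobolev}
\begin{enumerate}
\item[(a)] For every $N\ge2$ there is a coupling such that, for all $\alpha>d/2$ and $p\ge2$,
\[
 \Big\|\sup_{t\le T}\|\cE_t\|_{H^{-\alpha}}\Big\|_p\le C(p+\log N)(\log N)^{5/2}\,N^{\max(1-\alpha/d,\,0)} .
\]
\item[(b)] If $d/2<\alpha\le d$ and $N$ is large, every coupling satisfies $\EE\sup_{t\le T}\|\cE_t\|_{H^{-\alpha}}\ge cN^{1-\alpha/d}$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), use the weight $w_2$ and fix $t$. For $|k|\le N^{1/d}$, Theorem~\ref{thm:main}, applied to the real and imaginary parts of $e_k$, gives
\[
 \|\cE_t(e_k)\|_p\le Cq(\log N)^2(1+|k|)^{d/2}.
\]
For larger $k$, we bound the two terms of $\cE_t(e_k)$ separately. Lemma~\ref{lem:transfer}(a),(c) and \eqref{eq:etaL2} give $\|\cE_t(e_k)\|_p\le C\sqrt{pN}$. By Minkowski's inequality in $L^{p/2}$,
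\begin{align*}
 \big\|\,\|\cE_t\|_{H^{-\alpha}}\big\|_p^2
 &\le Cq^2(\log N)^4\sum_{|k|\le N^{1/d}}(1+|k|)^{d-2\alpha}+CpN\sum_{|k|>N^{1/d}}|k|^{-2\alpha}\\
 &\le Cq^2(\log N)^5N^{2\max(1-\alpha/d,\,0)} .
\end{align*}
By \eqref{eq:max}, the same bound holds for the maximum over a time grid of mesh $N^{-m}$, for any fixed $m$. The map $x\mapsto\delta_x$ is H\"older continuous in $H^{-\alpha}$. The displacement of the particles within a time step has $L^p$ norm at most $CN^{-m/2}\sqrt q$, as in the previous proof. In view of the time regularity of $\rho$ and $\eta$, for $m$ large the oscillation of $\cE_t$ between grid times has $L^p$ norm at most $C\sqrt q$. This proves (a).

For (b), it suffices to consider $t=0$. In a cube where $\rho_0\ge c$, place $2N$ disjointly supported copies $\psi_j$ of a smooth bump of height one and width $\varepsilon=cN^{-1/d}$. At least $N$ of their supports contain no particle. For these indices,
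\[
 -\cE_0(\psi_j)=\sqrt N\zeta(\psi_j)+N\int\psi_j\rho_0 .
\]
For every $j$, the right side is a Gaussian variable with variance at least $c$. It therefore lies in $[-c_0,c_0]$ with probability at most $1/4$, for a small constant $c_0$. Let $J\le2N$ be the number of indices with $|\cE_0(\psi_j)|>c_0$. Whatever the coupling, $\EE J\ge N/2$, and so $\EE\sqrt J\ge\EE J/\sqrt{2N}\ge c\sqrt N$.

Interpolation between $L^2$ and $H^d$ gives $\|\sum_ja_j\psi_j\|_{H^\alpha}\le C\varepsilon^{d/2-\alpha}(\sum_ja_j^2)^{1/2}$. Taking $a_j=\cE_0(\psi_j)$, we obtain $\|\cE_0\|_{H^{-\alpha}}\ge c\,\varepsilon^{\alpha-d/2}\sqrt J$. Taking expectations completes the proof.
\end{proof}

\section{Conclusion}

For McKean--Vlasov systems on the torus with kernels in $L^r$, $r>d$, $r\ge2$, the Gaussian fluctuation field reproduces particle counts up to a power of $\log N$, uniformly over boxes and over a bounded time interval. The same method gives the optimal power of $N$ in $H^{-\alpha}$ for $d/2<\alpha\le d$. In both cases the coupling error is reduced to the operator norm of a difference of matrix square roots.

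Several questions remain. We do not know the optimal power of the logarithm in Theorem~\ref{thm:boxes}; in dimension one, the theorems of \cite{KMT,Kurtz} suggest $\log N$. The Biot--Savart kernel and Coulomb kernels in dimension $d\ge2$ are not covered, because our proof of Lemma~\ref{lem:transfer} requires $r>d$. It would also be of interest to allow diffusion coefficients that depend on the empirical measure, and time horizons that grow with $N$.

\appendix
\section{Proof of Lemma~\ref{lem:transfer}}\label{app}

For (a), let $S^2=\sum_j|Y_j|^2$. From $\EE e^{S^2/\sigma^2}\le2^n$ we get $\|S\|_p\le C\sigma\sqrt{n+p}$. If $p\le n$, symmetrization and the Khintchine--Kahane inequality bound $\|\sum_jY_j\|_p$ by $C\sqrt p\,\|S\|_p$. If $p>n$, we use $|\sum_jY_j|\le\sqrt n\,S$.

For (b), we work under $\QQ$. Since $b$ is bounded, the transition density of $X^1$ over a time $u\le T$ is at most $Cu^{-d/2}$ \cite{Aronson}. By H\"older's inequality, for every $z$ and every starting point,
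\[
 \EE\big[|K(\pm(z-X^1_{s+u}))|^2\,\big|\,X^1_s\big]\le C\|K\|_{L^r}^2\,u^{-d/r}.
\]
Khasminskii's lemma states the following. If the conditional expectation of the remaining part of a nonnegative additive functional is always at most $1/2$, then its exponential moment is at most $2$. Hence, for every interval $J\subset[0,T]$ of length at most $\tau$ and every path $\gamma$,
\begin{equation}\label{eq:khas}
 \EE\exp\Big(\sigma_\tau^{-2}\int_J|K(\pm(\gamma_s-X^1_s))|^2\ud s\Big)\le2,\qquad\sigma_\tau^2=C\tau^{1-d/r}.
\end{equation}
The bound also holds conditionally on the position at the left end of $J$. For bounded $K$, it holds directly with $\sigma_\tau^2=2\tau\sup|K|^2$. Taking $\tau=T$ proves (b).

For (c), put $\Gamma^i_s=K*\mu^N_s(X^i_s)-b_s(X^i_s)$. Since $\sigma_\tau\to0$ as $\tau\to0$, \eqref{eq:khas} and the Markov property show that each $\int_0^T|K(X^i_s-X^j_s)|^2\ud s$ has exponential moments of all orders. By H\"older's inequality, so does $\sum_i\int_0^T|\Gamma^i_s|^2\ud s$ for fixed $N$. Novikov's condition therefore holds, and $\PP$ is well defined.

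We next need a bound that is uniform in $N$. Fix $J$ as above and condition on the path $X^i$. In the Hilbert space $L^2(J;\RR^d)$,
\[
 N\Gamma^i=\sum_{j\ne i}\big(K(X^i-X^j)-b(X^i)\big)-b(X^i).
\]
The terms of the sum are independent and centered. By \eqref{eq:khas}, their norms are subgaussian with constant $C\sigma_\tau$, and the last term has norm at most $C\sigma_\tau$. Part (a) gives
\[
 \EE\exp\Big(cN\sigma_\tau^{-2}\int_J|\Gamma^i_s|^2\ud s\Big)\le2 .
\]
Choose $\tau$ with $c\sigma_\tau^{-2}\ge6$. Jensen's inequality, applied to the average over $i$, yields
\begin{equation}\label{eq:short}
 \EE\exp\Big(6\sum_i\int_J|\Gamma^i_s|^2\ud s\Big)\le2 .
\end{equation}

Split $[0,T]$ into consecutive intervals $J_1,\dots,J_m$ of length at most $\tau$, where $m=\lceil T/\tau\rceil$ does not depend on $N$. Let $M_k=\sum_i\int_{J_k}\Gamma^i_s\cdot\mathrm d\bar W^i_s$, let $I_k$ be its quadratic variation, and let $Z_k=e^{M_k-I_k/2}$. By the Cauchy--Schwarz inequality and \eqref{eq:short},
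\[
 \EE_\QQ Z_k^2\le\big(\EE_\QQ e^{4M_k-8I_k}\big)^{1/2}\big(\EE_\QQ e^{6I_k}\big)^{1/2}\le\sqrt2 .
\]
Define $\PP_k=Z_kZ_{k+1}\cdots Z_m\,\QQ$, so that $\PP_1=\PP$ and $\PP_{m+1}=\QQ$. The measures $\PP_{k+1}$ and $\QQ$ agree up to the end of $J_k$. Hence, for $\Psi\ge0$,
\[
 \EE_{\PP_k}\Psi=\EE_{\PP_{k+1}}[Z_k\Psi]\le2^{1/4}\big(\EE_{\PP_{k+1}}\Psi^2\big)^{1/2}.
\]
Iterating $m$ times, starting from $\Psi=|\Phi|^p$, gives $\|\Phi\|_{L^p(\PP)}\le2\|\Phi\|_{L^{2^mp}(\QQ)}$. This proves (c). \qed

\end{document}
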